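\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Small deviations of polynomials via random curves]
{Small deviations and isoperimetry for polynomials via random curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Arutyunyan and Kosov on
distributions of polynomials. The first part concerns lower bounds for the probability
that a polynomial is close to its expectation. Here the proofs also give more: the
logarithmic loss in the Gaussian case disappears, and the bound for log-concave measures
extends from degree two to every degree. The second part concerns the isoperimetric
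inequality for polynomial images of uniform distributions on convex sets. In each case
we restrict the polynomial to a random curve and estimate the time it spends in an interval.
\end{abstract}

\maketitle

Many estimates for a polynomial $f$ of degree $d$ on a space with a log-concave measure
$\mu$ do not depend on the dimension. Examples are Bourgain's comparison of moments
\cite{Bourg} and the small ball inequality
$$
\|f\|_{L^1(\mu)}^{1/d}\,\mu(|f|\le t)\le C(d)\,t^{1/d}
$$
of Carbery and Wright \cite{CW} (see also \cite{NSV}, the survey \cite{Bog}, and the recent
extension to polynomial mappings in \cite{KZ}).

Arutyunyan and Kosov \cite{AK} studied bounds in the opposite direction. With $m_f$ and
$\sigma_f^2$ denoting the expectation and the variance of $f$, they proved for the standard
Gaussian measure $\gamma$ that
\begin{equation}\label{AKgauss}
\gamma(|f-m_f|\le\sigma_fs)\ge L(d)\,s\,|\ln s|^{-d/2},\qquad 0<s\le1/2
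\end{equation}
(see \cite[Theorem 2.1]{AK}; we follow the numbering of the arXiv version). For general
log-concave measures they obtained a bound linear in $s$ when $d=2$
\cite[Corollary 2.2]{AK}. The proof of \eqref{AKgauss} combines the Gaussian isoperimetric
inequality, Sobolev and tail estimates for polynomials, and a Remez-type inequality. The
proof for $d=2$ uses the localization lemma (see \cite{KLS}) and a case analysis on the line.

In the first part we prove \eqref{AKgauss} without the logarithm and without any of these
tools (Theorem \ref{gauss}). We then prove the linear bound for all log-concave measures and
all degrees (Theorem \ref{logconc}). Linear functions show that the order $s$ is optimal.
To our knowledge, these two improvements are new. We also recover the product inequality
for quadratic polynomials from \cite[Theorem 2.2]{AK} (Theorem \ref{quad}).

In the second part we prove the remaining main result of that paper, the isoperimetric
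inequality for polynomial images of the uniform distribution on a convex compact set
\cite[Theorem 3.1]{AK}. Localization and the one-dimensional lemmas of the original proof
are replaced by an average over the chords of the set (Theorem \ref{iso}).

All the proofs rest on one observation. A function with bounded derivative needs a definite
time to cross an interval. If it is the restriction of $f$ to a random curve whose points
have laws dominated by a multiple of $\mu$, then the mean of this time is controlled by the
probability that $f$ lies in the interval. The curves themselves are well known. The Gaussian
ellipse $X\cos\theta+Y\sin\theta$ is due to Maurey and Pisier \cite{Pis}, and was applied to
polynomials by Kane \cite{Kane} and by Eskenazis and Ivanisvili \cite{EI}. Using the
independence of a rotated Gaussian pair to control moments goes back to Fernique \cite{Fer}.
Segments given by the Knothe map \cite{Kn} were applied to polynomials by Bourgain
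\cite{Bourg}. Lemma \ref{knothe} is a form of McCann's bound for interpolated densities
\cite{McC}, and Rajala \cite{Raj} derived local Poincar\'e inequalities from bounds of this
kind. Averaging over chords is the classical route to the Poincar\'e inequality in a convex domain.

\section{Preliminaries}

A probability measure $\mu$ on $\R^n$ is log-concave if it has a log-concave density on some
affine subspace. Such a measure has all moments. For a polynomial $f$ put
$$
\mu_f=\mu\circ f^{-1},\quad m_f=\int f\,d\mu,\quad
\sigma_f^2=\int(f-m_f)^2d\mu,\quad \alpha_f=\int|f-m_f|\,d\mu .
$$
Note that $\alpha_f\le\sigma_f$. We write $I_A$ for the indicator of a set $A$, and $|A|$ for
the Lebesgue measure of $A\subset\R$. The perimeter of $A\subset\R$ with respect to a
probability measure $\nu$ is
$$
\nu^+(A)=\liminf_{\varepsilon\to0+}\frac{\nu(A^\varepsilon)-\nu(A)}{\varepsilon},
\qquad A^\varepsilon=A+(-\varepsilon,\varepsilon).
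$$

We need three elementary facts. First, all norms on a finite-dimensional space are
equivalent. So there is $C=C(d)$ such that every polynomial $p$ of degree at most $d$ in one
variable satisfies
\begin{equation}\label{norms}
\max_{[0,1]}|p|+\max_{[0,1]}|p'|\le C\int_0^{1/2}|p(t)|\,dt .
\end{equation}
Second, if $T,M\ge0$ are random variables and $TM\ge s$ on an event $\Omega_0$, then the
Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
s\,\PP(\Omega_0)^2\le\bigl(\E\sqrt{TM}\bigr)^2\le\E T\cdot\E M .
\end{equation}
The third fact is the mean value theorem, in the following form.

\begin{lemma}\label{cross}
Let $p$ be a smooth function on a compact interval $\Delta$ with $|\Delta|\ge1$.

{\rm(i)} If $p$ has a zero and $|p'|\le M$, then $(1+M)\,|\{|p|<s\}|\ge s$ for $0<s\le1$.

{\rm(ii)} If $p(\Delta)$ contains an open interval $J$ and $|p'|\le M$ on $\{p\in J\}$, then
$M\,|\{p\in J\}|\ge|J|$.
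\end{lemma}

\begin{proof}
(i) We have $|p|<s$ at all points of $\Delta$ within distance $s/(1+M)\le1$ of the zero.
(ii) Some open subinterval of $\Delta$ is mapped onto $J$, and its length is at least $|J|/M$.
\end{proof}

\section{The distribution of a polynomial near its expectation}

\noindent{\bf A. Gaussian measures}

\begin{theorem}\label{gauss}
For every $d$ there is $L(d)>0$ such that, for the standard Gaussian measure $\gamma$ on
$\R^n$ and every polynomial $f$ of degree at most $d$,
$$
\gamma(|f-m_f|\le\sigma_fs)\ge L(d)\,s,\qquad 0\le s\le1 .
$$
\end{theorem}

Since $|\ln s|\ge\ln2$ for $0<s\le1/2$, this contains \eqref{AKgauss}.

\begin{proof}
We may assume that $s>0$, $m_f=0$ and $\sigma_f=1$. For a trigonometric polynomial $p$ of
degree at most $d$ put $N=\max|p|+\max|p'|$. There is $R=R(d)$ such that
\begin{equation}\label{trig}
N^2\le\frac{R}{2\pi}\int_0^{2\pi}|p(\theta)\,p(\theta+\pi/2)|\,d\theta .
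\end{equation}
Indeed, both sides are continuous and homogeneous of degree two in $p$. The integral is
positive on the compact sphere $\{N=1\}$, because a nonzero $p$ has finitely many zeros in a period.

Take independent random vectors $X,Y$ with law $\gamma$ and put
$$
Z_\theta=X\cos\theta+Y\sin\theta,\qquad p(\theta)=f(Z_\theta).
$$
For each $\theta$ the vectors $Z_\theta$ and $Z_{\theta+\pi/2}$ are again independent with law
$\gamma$. Taking expectations in \eqref{trig}, we find
$$
1=\E\,p(0)^2\le\E N^2\le R\alpha_f^2\le R .
$$
As $m_f=0$, we have $\alpha_f/2=\int fI_{\{f>0\}}\,d\gamma\le\gamma(f>0)^{1/2}$. Thus
$\gamma(f>0)\ge(4R)^{-1}$, and likewise $\gamma(f<0)\ge(4R)^{-1}$. So the event
$\Omega_0=\{f(X)<0<f(Y)\}$ has probability at least $(4R)^{-2}$.

Let $T=|\{\theta\in[0,2\pi]\colon|p(\theta)|<s\}|$, so that $\E T=2\pi\gamma(|f|<s)$.
On $\Omega_0$ the function $p$ has a zero, and $T(1+N)\ge s$ by Lemma \ref{cross}(i).
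Now \eqref{CS} gives
$$
s\,(4R)^{-4}\le\E T\cdot\E(1+N)\le2\pi\bigl(1+\sqrt R\bigr)\,\gamma(|f|<s).\qedhere
$$
\end{proof}

\medskip
\noindent{\bf B. Log-concave measures}
\medskip

For a general log-concave measure we replace the ellipse by a segment with suitably coupled
endpoints. The following lemma is the computation behind the transport proof of the
Pr\'ekopa--Leindler inequality. We include all of it.

\begin{lemma}\label{knothe}
Let $\mu$ be a log-concave measure on $\R^n$, and let $A,B$ be Borel sets with $a=\mu(A)>0$
and $b=\mu(B)>0$. There are random vectors $X_0,X_1$ with laws $a^{-1}I_A\mu$ and
$b^{-1}I_B\mu$ such that $X_t=(1-t)X_0+tX_1$ satisfies
\begin{equation}\label{dom}
\E\,h(X_t)\le a^{t-1}b^{-t}\int h\,d\mu
\end{equation}
for all $t\in[0,1]$ and all Borel functions $h\ge0$.
\end{lemma}

\begin{proof}
Passing to an affine subspace, we may assume that $\mu$ has a log-concave density $\rho$ on
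$\R^n$. Our probability space is $(0,1)^n$ with Lebesgue measure. Call a Borel map
$Q\colon(0,1)^n\to\R^n$ triangular if each $Q_k$ depends only on $z_1,\dots,z_k$ and is
nondecreasing in $z_k$. The product $D(Q)=\prod_k\partial_kQ_k$ is then defined almost everywhere, and
\begin{equation}\label{change}
\int_{(0,1)^n}g(Q)D(Q)\,dz\le\int_{\R^n}g\,dx\quad\text{for all Borel }g\ge0 .
\end{equation}
For $n=1$ this holds because the integral of $Q'$ over the preimage of an interval is at most
the length of that interval. For general $n$, apply this case to $z_n,\dots,z_1$ in turn.

Every probability density $u$ is the density of a triangular $Q$ with $u(Q)D(Q)=1$ almost
everywhere. For $n=1$ let $F$ be the distribution function of $u$, and let $Q$ be its quantile
function. Since $Q$ has an absolutely continuous law, $F'(Q(z))=u(Q(z))$ for almost all $z$, so
we can differentiate the identity $F(Q(z))=z$. For general $n$, factor $u$ into conditional
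densities $u_k(x_k\mid x_1,\dots,x_{k-1})$. Let $Q_k$, as a function of $z_k$, be the quantile
function of $u_k(\,\cdot\mid Q_1,\dots,Q_{k-1})$, and multiply the $n$ one-dimensional identities.

Let $X_0,X_1$ be these maps for the densities $a^{-1}\rho I_A$ and $b^{-1}\rho I_B$. Then $X_t$
is triangular. By log-concavity and the arithmetic--geometric mean inequality, almost everywhere
$$
\rho(X_t)D(X_t)\ge\bigl(\rho(X_0)D(X_0)\bigr)^{1-t}\bigl(\rho(X_1)D(X_1)\bigr)^t=a^{1-t}b^t .
$$
It remains to use \eqref{change} with $Q=X_t$ and $g=h\rho$.
\end{proof}

\begin{theorem}\label{logconc}
For every $d$ there is $c(d)>0$ such that, for every log-concave measure $\mu$ on $\R^n$ and
every polynomial $f$ of degree at most $d$ with $\alpha_f>0$,
$$
\mu(|f-m_f|<\alpha_fs)\ge c(d)\,s,\qquad 0<s\le1 .
$$
In particular, the same holds with $\sigma_f$ in place of $\alpha_f$.
\end{theorem}

\begin{proof}
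We may assume that $m_f=0$, $\alpha_f=1$ and, changing the sign of $f$ if necessary,
$0<b=\mu(f>0)\le1/2$. Apply Lemma \ref{knothe} to $A=\{f\le0\}$ and $B=\{f>0\}$. The factor in
\eqref{dom} is at most $b^{-1}$ for all $t$, and at most $2b^{-1/2}$ for $t\le1/2$.

Let $p(t)=f(X_t)$, and let $N$ be the left-hand side of \eqref{norms}. By \eqref{norms} and \eqref{dom},
$$
\frac1{2b}=\E\,p(1)\le\E N\le C\int_0^{1/2}\E|f(X_t)|\,dt\le Cb^{-1/2}.
$$
Hence $b^{-1}\le4C^2$ and $\E N\le2C^2$.

Let $T=|\{t\in[0,1]\colon|p(t)|<s\}|$. Almost surely $p(0)\le0<p(1)$, so $T(1+N)\ge s$ by
Lemma \ref{cross}(i). By \eqref{CS} and \eqref{dom},
$$
s\le\E T\cdot\E(1+N)\le4C^2(1+2C^2)\,\mu(|f|<s).\qedhere
$$
\end{proof}

The case $d=2$ is \cite[Corollary 2.2]{AK}. There it is deduced from the next inequality,
which we did not need but which follows in the same way.

\begin{theorem}\label{quad}
There is an absolute constant $c$ such that, for every log-concave measure $\mu$ on $\R^n$,
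every polynomial $f$ of degree at most two and every $\varepsilon>0$,
$$
\varepsilon\,\mu(f\le-\varepsilon)\,\mu(f\ge\varepsilon)\le c\,\mu(|f|<\varepsilon)\int|f|\,d\mu .
$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{knothe} to $A=\{f\le-\varepsilon\}$ and $B=\{f\ge\varepsilon\}$; we may assume
that $a\ge b>0$. Put $\ell=1+\ln(a/b)$ and
$$
q(u)=f(X_{u/\ell})=c_0+c_1u+c_2u^2,\qquad 0\le u\le\ell .
$$
At $t=u/\ell$ the factor in \eqref{dom} is at most $e^u/a$. Let $T=|\{|q|<\varepsilon\}|$ and
$W=|c_0|+|c_1|+|c_2|$. By equivalence of norms, $W\le C'\int_0^1|q|\,du$ with an absolute
constant $C'$. Since $e^\ell=ea/b$, we get
$$
\E T\le\frac eb\,\mu(|f|<\varepsilon),\qquad \E W\le\frac{C'e}{a}\int|f|\,d\mu .
$$
Almost surely $c_0=q(0)\le-\varepsilon$ and $q(\ell)\ge\varepsilon$. On the set
$\{|q|<\varepsilon\}$ we therefore have
$$
(q')^2=c_1^2+4c_2(q-c_0)\le c_1^2+8|c_0c_2|\le4W^2 .
$$
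Lemma \ref{cross}(ii) gives $TW\ge\varepsilon$, and \eqref{CS} completes the proof.
\end{proof}

\section{Isoperimetric and Poincar\'e inequalities on convex sets}

In this section $\mu$ is the normalized Lebesgue measure on a convex compact set
$K\subset\R^n$, and $f$ is a polynomial of degree at most $d$. We may assume that $K$ has
nonempty interior, since otherwise we can pass to its affine hull. The constants may now
depend on $n$, and segments with independent endpoints suffice.

\begin{theorem}\label{iso}
Let $\R=J_1\sqcup J_2\sqcup J_3$ be a measurable partition in which the distance between $J_1$
and $J_3$ is at least $\varepsilon>0$. Then
$$
\varepsilon\,\mu_f(J_1)\,\mu_f(J_3)\le c(d,n)\,\alpha_f\,\mu_f(J_2),
$$
where $c(d,n)=4^nC^2$ and $C=C(d)$ is the constant from \eqref{norms}.
\end{theorem}

\begin{proof}
We may assume that $m_f=0$ and that $J_1,J_3$ are closed. For $y\in K$ and $0\le t\le1/2$, the
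map $x\mapsto(1-t)x+ty$ sends $K$ into $K$ and has Jacobian at least $2^{-n}$. Hence
\begin{equation}\label{homothety}
\int h\bigl((1-t)x+ty\bigr)\,\mu(dx)\le2^n\int h\,d\mu\quad\text{for all Borel }h\ge0 .
\end{equation}
For $x,y\in K$ put $p_{x,y}(t)=f((1-t)x+ty)$. By \eqref{norms},
$|f(y)|\le C\int_0^{1/2}|p_{x,y}|\,dt$. Integrating in $x$ and using \eqref{homothety}, we
obtain $\max_K|f|\le2^nC\alpha_f$. A second application of \eqref{norms} gives
$$
|p_{x,y}'|\le M:=2^nC^2\alpha_f\quad\text{on }[0,1].
$$

Suppose that $f(x)\in J_1$ and $f(y)\in J_3$. Between these two values there is an open
interval of length $\varepsilon$ contained in $J_2$, namely the one that starts at the last
point of $J_1$ on the way from $f(x)$ to $f(y)$. So Lemma \ref{cross}(ii) shows that, for all $x,y\in K$,
$$
\varepsilon\,I_{J_1}(f(x))\,I_{J_3}(f(y))\le M\int_0^1I_{J_2}\bigl(p_{x,y}(t)\bigr)\,dt .
$$
Integrate over $K\times K$, using \eqref{homothety} in $x$ for $t\le1/2$ and in $y$ for
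$t\ge1/2$. This gives $\varepsilon\mu_f(J_1)\mu_f(J_3)\le2^nM\mu_f(J_2)$.
\end{proof}

The two corollaries of \cite{AK} follow in the standard way.

\begin{corollary}[Cheeger-type inequality]\label{cheeger}
If $\alpha_f>0$, then for every Borel set $A\subset\R$
$$
\mu_f^+(A)\ge\frac{\mu_f(A)\,\mu_f(\R\setminus A)}{c(d,n)\,\alpha_f}.
$$
\end{corollary}

\begin{proof}
We may assume that $\mu_f^+(A)<\infty$, so that $\mu_f(A^\varepsilon)\to\mu_f(A)$ as
$\varepsilon\to0$. Use Theorem \ref{iso} with $J_1=A$ and $J_2=A^\varepsilon\setminus A$, divide
by $\varepsilon$, and pass to the lower limit.
\end{proof}

Cheeger's theorem (see \cite{Ch,BH}) states that if a probability measure $\nu$ on $\R$ satisfies
$\nu^+(A)\ge\kappa\min\{\nu(A),1-\nu(A)\}$ for all Borel sets $A$ and some $\kappa>0$, then the
variance of every smooth $\varphi\in L^2(\nu)$ is at most $4\kappa^{-2}\int(\varphi')^2d\nu$.
Corollary \ref{cheeger} provides $\kappa=(2c(d,n)\alpha_f)^{-1}$, and the case $\alpha_f=0$ is trivial.

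\begin{corollary}[Poincar\'e inequality]
For every smooth function $\varphi$ on $\R$,
$$
\Bigl\|\varphi-\int\varphi\,d\mu_f\Bigr\|_{L^2(\mu_f)}\le4c(d,n)\,\alpha_f\,\|\varphi'\|_{L^2(\mu_f)} .
$$
\end{corollary}

\end{document}
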